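\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\si}{\sigma}
\newcommand{\be}{\beta}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Small conjugates of Pisot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m$ be a positive integer, let $q\in(m,m+1)$ be a Pisot number, and
let $q'$ be any other conjugate of $q$. We find the least possible
value of $|q'|$ for every $m$, which proves a conjecture of Hare and
Sidorov. The minimum is attained only by $x^2-x-1$ if $m=1$, only by
$x^4-3x^3+x^2-2x-1$ if $m=2$, and only by $x^2-(m+1)x+1$ if $m\ge3$.

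We also show that, unless $q$ is a quadratic unit,
$$
|q'|^2>\frac{q^2+1}{q^4+1}.
$$
Thus $|q'|\ge q^{-1}+(\frac12-o(1))q^{-3}$, and the constant $\frac12$
is best possible.

As an application, we prove a conjecture of Hare, Kempton, Persson and
Sidorov on the dimension of Bernoulli convolutions with anti-Pisot
parameters.
\end{abstract}

\maketitle

\section{Conjugates of Pisot numbers: an overview}\label{sec:overview}

A {\em Pisot number} is a real algebraic integer $q>1$ whose other
conjugates lie in the open unit disc $\D$. We ask how close to the
centre of the disc they can be. Throughout, $P$ is the minimal
polynomial of $q$, its degree $d$ is at least 2, and $q'\ne q$ is a
root of $P$. Put
\[
N=1/|q'|>1,\qquad \varphi=\frac{1+\sqrt5}2 .
\]
Since $P(0)$ is a nonzero integer and $|P(0)|\le q|q'|$, we have
\begin{equation}\label{eq:norm}
N\le q,\qquad N\le q/2\ \text{ if $q$ is not a unit},\qquad
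N\le\sqrt q\ \text{ if $q'$ is not real}.
\end{equation}
(For the last inequality use both $q'$ and $\overline{q'}$.) Equality
$N=q$ holds precisely when $q$ is a quadratic unit. For higher degrees
there is the following bound, obtained by Dubickas in 2011. We quote it
from \cite[Section~1]{HS}.

\begin{thm}\label{thm:dub}
If $d\ge4$, then
\[
|q'|\ge q^{-1}+2^{-5}q^{-3-4/(d-2)}(\log q)^{-2/(d-2)}.
\]
\end{thm}

Hare and Sidorov looked for the exact minimum of $|q'|$ when the
integer part of $q$ is prescribed. Put
\begin{align*}
E_1(x)&=x^2-x-1,\\
E_2(x)&=x^4-3x^3+x^2-2x-1,\\
E_m(x)&=x^2-(m+1)x+1,\quad m\ge3.
\end{align*}
Each $E_m$ is the minimal polynomial of a Pisot number in $(m,m+1)$
(for $E_2$ see Proposition~\ref{prop:quartic}). Let $c_m$ denote the
least modulus of its roots, so that
\[
c_1=\frac{\sqrt5-1}2,\qquad c_2=0.3584\dots,\qquad
c_m=\frac{m+1-\sqrt{m^2+2m-3}}2\quad(m\ge3).
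\]

\begin{conj}\label{conj:hs}\cite[Conjecture~1.1]{HS}
If $q\in(m,m+1)$ is a Pisot number, then $|q'|\ge c_m$ for each of its
conjugates.
\end{conj}

The conjecture was based on extensive computations and on these
partial results.

\begin{thm}\label{thm:hs}\cite{HS}
The inequality $|q'|\ge c_m$ holds if
\begin{itemize}
\item $q'$ is not real, or $q$ is not a unit;
\item the greedy expansion of $1$ in base $q$ is finite;
\item $m=1$ and either $q\le1.933$, or $d\le150$, or $q$ is regular,
i.e., belongs to one of the families attached by Amara to the limit
points of the Pisot numbers in $(1,2)$.
\end{itemize}
\end{thm}

To our knowledge, the conjecture has not been settled for any value
of~$m$. Our main result settles it for all of them.

\begin{thm}\label{thm:main}
Conjecture~\ref{conj:hs} is true. Moreover, $|q'|=c_m$ only if
$P=E_m$.
\end{thm}

This is proved in Theorem~\ref{thm:not2} for $m\ne2$ and in
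Theorem~\ref{thm:two} for $m=2$. We attach to $q$ a positive measure on
$[-2,2]$ whose first moments are rational numbers with known
denominators, and we express $q'$ through this measure. The argument
does not depend on the degree, and it uses neither a classification of
Pisot numbers nor a computer.

\section{General case: a sharp version of
Theorem~\ref{thm:dub}}\label{sec:general}

For $x\ge1$ we write
\[
x_+=x+1/x,\qquad x_-=x-1/x.
\]
Both functions are increasing. We call $q$ {\em reciprocal} if it is a
root of $x^2-nx+1$ for some $n\in\BZ$.

Let $q$ be a non-reciprocal Pisot unit. Put $P^*(z)=z^dP(1/z)$ and
\[
f(z)=P(0)\,\frac{P(z)}{P^*(z)}=1+u_1z+u_2z^2+u_3z^3+\dots
\]
The $u_n$ are integers, because $P^*(0)=1$. The polynomials $P$ and
$P^*$ are coprime. Indeed, otherwise the set of roots of the
irreducible polynomial $P$ would be invariant under $z\mapsto1/z$, and
these roots would be just $q$ and $1/q$. Therefore:
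\begin{itemize}
\item $|f|=1$ on the unit circle;
\item the only pole of $f$ in $\overline\D$ is a simple pole at $1/q$;
\item $f(q')=0$.
\end{itemize}

\begin{lemma}\label{lem:measure}
We have $u_1\ge1$, and there exists a finite positive measure $\si$ on
$[-2,2]$, possibly zero, such that
\begin{equation}\label{eq:rep}
\frac{f(z)+1}{f(z)-1}=\Bigl(\frac1z-z\Bigr)
\left(\frac2{u_1}-\int\frac{d\si(t)}{z+1/z-t}\right),\qquad 0<|z|<1.
\end{equation}
Furthermore,
\begin{equation}\label{eq:moments}
\int d\si=\frac{2u_2-u_1^2}{u_1^2},\qquad
\int t\,d\si(t)=\frac{2(u_1u_3-u_2^2-u_1^2)}{u_1^3}.
\end{equation}
In particular, if $u_1$ is odd, then $u_1^2\int d\si$ is an odd
positive integer.
\end{lemma}

\begin{proof}
Put $b(z)=(1-qz)/(q-z)$. The functions $b$ and $bf$ are holomorphic on
$\overline\D$ and have modulus~1 on the unit circle. The only zero of
$b$ is $1/q$, and $bf$ does not vanish there. By Rouch\'e's theorem
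applied to $bf-cb$,
\begin{equation}\label{eq:once}
\text{$f$ takes each value $c$ with $|c|>1$ exactly once in $\D$,}
\end{equation}
counting multiplicity.

In any given neighbourhood of a zero of $f-1$ of order $k$, the
function $f$ takes every value sufficiently close to 1 at least $k$
times. Since $f(0)=1$, property (\ref{eq:once}) has two consequences.
\begin{enumerate}
\item The origin is the only zero of $f-1$ in $\D$, and it is simple.
In particular, $u_1\ne0$.
\item If $|\zeta|=1$ and $f(\zeta)=1$, then $|f(z)|\le1$ for all
$z\in\D$ close to $\zeta$. Otherwise some value $c$ with $|c|>1$ would
be taken both near $\zeta$ and near 0.
\end{enumerate}
Put
\[
g(z)=\frac2{u_1}\Bigl(\frac1z-z\Bigr)-\frac{f(z)+1}{f(z)-1}.
\]
The singularities at $0$ and $1/q$ are removable, so by (1), $g$ is
holomorphic in $\D$. Let $z\in\D$ tend to a point $\zeta$ of the unit
circle. Then $\Re(1/z-z)\to0$, whilst
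\[
\Re\frac{f(z)+1}{f(z)-1}=\frac{|f(z)|^2-1}{|f(z)-1|^2}
\]
tends to 0 if $f(\zeta)\ne1$, and is eventually nonpositive if
$f(\zeta)=1$, by (2). Thus $\liminf\Re g(z)\ge0$ at every boundary
point, and the minimum principle yields $\Re g\ge0$ in $\D$.

Since $g(0)$ is real, the Herglotz theorem gives
$g(z)=\int\frac{\zeta+z}{\zeta-z}\,d\rho(\zeta)$ for a unique finite
positive measure $\rho$ on the unit circle. The Taylor coefficients of
$g$ are real, so $\rho$ is invariant under complex conjugation. Let
$\si$ be its image under $\zeta\mapsto t=\zeta+\overline\zeta$.
Averaging the kernel over $\zeta$ and $\overline\zeta$, we obtain
\[
g(z)=\int\frac{1-z^2}{1-tz+z^2}\,d\si(t),
\]
which is (\ref{eq:rep}). The kernel equals $1+tz+O(z^2)$, and by the
definition of $g$,
\[
g(z)=\Bigl(\frac{2u_2}{u_1^2}-1\Bigr)
+\Bigl(\frac{2(u_1u_3-u_2^2)}{u_1^3}-\frac2{u_1}\Bigr)z+O(z^2).
\]
This proves (\ref{eq:moments}).

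Finally, at $z=1/q$ the left-hand side of (\ref{eq:rep}) equals 1,
whence
\begin{equation}\label{eq:pole}
\int\frac{d\si(t)}{q_+-t}=\frac2{u_1}-\frac1{q_-}.
\end{equation}
The integral is nonnegative, so $u_1>0$.
\end{proof}

\begin{rmk}
The use of $f$ and the inequality $u_1\ge1$ are classical; see Salem
\cite{Sal} and Dufresnoy and Pisot \cite{DP}. Lemma~\ref{lem:measure}
is essentially a Herglotz form of the coefficient inequalities of
\cite{DP}. Related quotients occur in the interlacing constructions of
Boyd \cite{Boyd} and of McKee and Smyth \cite{MS}. We use the lemma to
locate the zeros of $f$, rather than its pole.
\end{rmk}

At $z=q'$ the left-hand side of (\ref{eq:rep}) equals $-1$. Hence for
a real conjugate,
\begin{align}
\int\frac{d\si(t)}{N_+-t}&=\frac1{N_-}+\frac2{u_1}
\qquad\text{if } q'=1/N,\label{eq:pos}\\
\int\frac{d\si(t)}{N_++t}&=\frac1{N_-}-\frac2{u_1}
\qquad\text{if } q'=-1/N.\label{eq:neg}
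\end{align}
We treat positive conjugates first.

\begin{prop}\label{prop:pos}
Let $q$ be a non-reciprocal Pisot number, and assume $q'>0$. Then
\begin{equation}\label{eq:pos1}
(q-N)\Bigl(1+\frac1q\Bigr)\Bigl(1+\frac1N\Bigr)\ge1,
\end{equation}
and consequently,
\begin{equation}\label{eq:pos2}
N<\frac{q^2+1}{q+1}.
\end{equation}
\end{prop}

\begin{proof}
If $q$ is not a unit, then $q-N\ge N>1$ by (\ref{eq:norm}), and
(\ref{eq:pos1}) is clear. Let $q$ be a unit. Since $q_+\ge N_+>2$, we
have
\[
\frac{N_+-2}{N_+-t}\le\frac{q_+-2}{q_+-t},\qquad t\in[-2,2].
\]
We integrate with respect to $\si$ and use (\ref{eq:pole}),
(\ref{eq:pos}) and the identity $(x_+-2)/x_-=(x-1)/(x+1)$. This gives
\[
\frac2{u_1}(q_+-N_+)\ge\frac{N-1}{N+1}+\frac{q-1}{q+1}
=\frac{2(qN-1)}{(q+1)(N+1)}.
\]
As $q_+-N_+=(q-N)(qN-1)/(qN)$, the left-hand side of (\ref{eq:pos1})
is at least $u_1\ge1$.

Inequality (\ref{eq:pos2}) says that $q-N>(q-1)/(q+1)$. This is obvious
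if $N\le q-1$. Otherwise $1+1/N<q/(q-1)$, and it follows from
(\ref{eq:pos1}).
\end{proof}

\begin{thm}\label{thm:general}
Let $q$ be a Pisot number which is not a quadratic unit. Then each of
its conjugates satisfies
\[
|q'|^2>\frac{q^2+1}{q^4+1}.
\]
\end{thm}

\begin{proof}
If $q'$ is not real, then $|q'|^2\ge1/q$ by (\ref{eq:norm}). This
suffices, because $q^4+1-q(q^2+1)=(q^3-1)(q-1)>0$.

Let $q'$ be real. Then $q^2$ is a Pisot number with the positive
conjugate $(q')^2<1$. If $q^2$ were reciprocal, we would have
$(q')^2=q^{-2}$, so $N=q$ and $q$ would be a quadratic unit. Thus we
may apply (\ref{eq:pos2}) to $q^2$, which yields
$N^2<(q^4+1)/(q^2+1)$.
\end{proof}

\begin{rmk}\label{rmk:half}
Theorem~\ref{thm:general} implies
\[
|q'|>q^{-1}+\tfrac12q^{-3}-O(q^{-5}),
\]
uniformly in the degree. For $q\ge e$ the second term in
Theorem~\ref{thm:dub} is at most $\frac1{32}q^{-3}$. The constant
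$\frac12$ cannot be increased -- see Proposition~\ref{prop:quartic}.
\end{rmk}

\section{General case: prescribed integer part}\label{sec:interval}

\subsection{General theory: negative conjugates.}
We begin by showing that only a negative conjugate can compete with
the roots of $E_m$.

\begin{lemma}\label{lem:reduction}
Let $q\in(m,m+1)$ be a Pisot number which is not a root of
$x^2-(m+1)x+1$. Assume that $N\ge\varphi$ if $m=1$, and that
$N\ge m+\frac12$ if $m\ge2$.

Then $q$ is a non-reciprocal unit, $q'=-1/N$, and
\begin{equation}\label{eq:sandwich}
2N_-\le u_1\le
\begin{cases}2,& m=1,\\ 2m+1,& m\ge2.\end{cases}
\end{equation}
If $u_1$ is odd, the first inequality is strict.
\end{lemma}

\begin{proof}
Our assumption implies $N>(m+1)/2$ and $N>\sqrt{m+1}$. By
(\ref{eq:norm}), $q$ is a unit and $q'$ is real. If $q$ were
reciprocal, then $q_+$ would be an integer in $(m,m+2)$, i.e.,
$q_+=m+1$, which we have excluded.

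Suppose $q'>0$. For $m\ge2$, inequality (\ref{eq:pos2}) gives
\[
N<\frac{(m+1)^2+1}{m+2}=m+\frac2{m+2}\le m+\frac12,
\]
a contradiction. For $m=1$ we have $\varphi\le N\le q<2$, so the
left-hand side of (\ref{eq:pos1}) is less than
$(2-\varphi)(1+1/\varphi)^2=1$, again a contradiction. Thus $q'<0$.

The integrals in (\ref{eq:pole}) and (\ref{eq:neg}) are nonnegative,
whence
\[
2N_-\le u_1\le2q_-<2(m+1)-\frac2{m+1}.
\]
Since $u_1$ is an integer, this proves (\ref{eq:sandwich}). If $u_1$
is odd, then $\si\ne0$ by Lemma~\ref{lem:measure}, so the integral in
(\ref{eq:neg}) is positive.
\end{proof}

\begin{prop}\label{prop:gap}
Let $m\ge2$, and let $q\in(m,m+1)$ be a Pisot number which is not a
root of $x^2-(m+1)x+1$. Then
\[
\frac1{|q'|}-|q'|<m+\frac12.
\]
\end{prop}

\begin{proof}
This is trivial if $N<m+\frac12$. Otherwise
Lemma~\ref{lem:reduction} applies. If $u_1\le2m$, it gives $N_-\le m$,
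and if $u_1=2m+1$, it gives $N_-<m+\frac12$.
\end{proof}

\begin{thm}\label{thm:not2}
Let $m\ne2$, and let $q\in(m,m+1)$ be a Pisot number with $P\ne E_m$.
Then $|q'|>c_m$.
\end{thm}

\begin{proof}
Assume, on the contrary, that $N\ge1/c_m$.

Let $m=1$. Then $N\ge\varphi$, and Lemma~\ref{lem:reduction} yields
$q'<0$ and $N_-\le1=\varphi_-$. Hence $q'=-1/\varphi$, and $P=E_1$.

Let $m\ge3$. Since $c_m+1/c_m=m+1$, our assumption implies
\[
N>m+\tfrac12,\qquad N_-\ge\sqrt{(m+1)^2-4}.
\]
For $m\ge4$ we have $(m+1)^2-4>(m+\frac12)^2$, which contradicts
Proposition~\ref{prop:gap}.

There remains $m=3$. Here $N_-\ge\sqrt{12}>3$, so (\ref{eq:sandwich})
forces $u_1=7$. By Lemma~\ref{lem:measure}, $\int d\si\ge1/49$. As
$N\le q<4$, we have $N_++t<25/4$ on $[-2,2]$, and (\ref{eq:neg}) gives
\[
\frac1{N_-}>\frac27+\frac1{49}\cdot\frac4{25}=\frac{354}{1225}.
\]
But $1225^2=1500625<1503792=12\cdot354^2$, so $N_-<\sqrt{12}$, a
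contradiction.
\end{proof}

\begin{rmk}
For large $m$ the root of $E_m$ is far ahead of its competitors. It has
$1/|q'|=m+1-O(1/m)$, whereas by Proposition~\ref{prop:gap} every other
Pisot number in $(m,m+1)$ has $1/|q'|\le m+\frac12+O(1/m)$.
\end{rmk}

\subsection{Application: Bernoulli convolutions.}
Let $\xi_0,\xi_1,\dots$ be independent random signs, each equal to
$\pm1$ with probability $\frac12$. For $\be\in(1,2)$ the {\em Bernoulli
convolution} $\mu_\be$ is the distribution of $\sum_j\xi_j\be^{-j}$.
The {\em Garsia entropy} of a nonzero algebraic number $\gamma$ is
\[
h(\gamma)=\lim_{n\to\infty}\frac1n\,
H\Bigl(\sum_{j=0}^{n-1}\xi_j\gamma^j\Bigr),
\]
where $H$ denotes Shannon entropy. We need two known results. By
Hochman's theorem \cite{Ho} (see \cite[Section~3.4]{BV}),
\begin{equation}\label{eq:hochman}
\dim\mu_\be=\min\{1,\,h(\be)/\log\be\}
\end{equation}
for every algebraic $\be\in(1,2)$. Feng and Feng \cite{FF} have shown,
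with the help of a computer, that
\begin{equation}\label{eq:ff}
\dim\mu_\be\ge0.98\quad\text{for all }\be\in(1,2).
\end{equation}

The next statement is Conjecture~3.5 of \cite{HKPS}. The parameters in
it are known as {\em anti-Pisot} numbers.

\begin{thm}\label{thm:anti}
Let $\be\in(1,2)$, $\be\ne\varphi$, have a real conjugate $\be'$ such
that $1/|\be'|$ is a Pisot number. Then $h(\be)>\log\be$, and so
$\dim\mu_\be=1$.
\end{thm}

\begin{proof}
Put $q=1/|\be'|$. Then $\be=\pm1/q'$ for some conjugate $q'\ne q$ of
$q$; in particular, $q$ is irrational. The entropy $h(\gamma)$ does not
change when $\gamma$ is replaced by a conjugate. Nor does it change
when $\gamma$ is replaced by $1/\gamma$ (reverse the order of the
signs) or by $-\gamma$ (flip every other sign). Hence $h(\be)=h(q)$.

If $q>2$, all the sums $\sum_{j<n}\pm q^j$ are distinct, and
$h(q)=\log2>\log\be$.

Let $q<2$. The only quadratic unit in $(1,2)$ is $\varphi$, and
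$q=\varphi$ would imply $\be=\varphi$. Thus Theorem~\ref{thm:general}
applies. With $y=q^{-2}\in(\frac14,1)$ it gives
\[
\frac{\be^2}{q^2}<\frac{1+y^2}{1+y}=1-\frac{y(1-y)}{1+y}
<1-\frac{1-y}5.
\]
On the other hand,
\[
y^{1/20}\ge1+\frac{\log y}{20}\ge1-\frac{1-y}{20y}>1-\frac{1-y}5.
\]
Therefore, $\be<q^{0.95}$. By (\ref{eq:hochman}) and (\ref{eq:ff})
applied to $q$, we have $h(q)\ge0.98\log q>\log\be$.

In both cases $h(\be)>\log\be$, and (\ref{eq:hochman}) yields
$\dim\mu_\be=1$.
\end{proof}

\begin{rmk}
The reduction of this problem to the size of $q'$ is due to
\cite{HKPS}. Hare and Sidorov \cite{HS} derived the equality
$\dim\mu_\be=1$ from Conjecture~\ref{conj:hs} and a separate study of
the Pisot numbers below $1.8$. Theorem~\ref{thm:general} and
(\ref{eq:ff}) make that study unnecessary.
\end{rmk}

\section{Main example: quartic units}\label{sec:quartic}

The polynomial $E_2$ is the first member of the family
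\[
Q_k(x)=x^4-(2k+1)x^3+kx^2-2kx-1,\quad k\ge1.
\]
We use this family to settle the case $m=2$ and to show that
Theorem~\ref{thm:general} and Proposition~\ref{prop:gap} are
asymptotically sharp. For $x\ge1$ put
\[
F(x)=x_--\frac1{4x_+-2},\qquad G(x)=x_-+\frac1{4x_++2}.
\]
Both functions have a positive derivative and tend to infinity, and
$F(1)=-\frac16$, $G(1)=\frac1{10}$. Hence there exist unique
$\theta=\theta_k>1$ and $\nu=\nu_k>1$ such that
\begin{equation}\label{eq:FG}
F(\theta)=G(\nu)=2k+\tfrac12.
\end{equation}

\begin{prop}\label{prop:quartic}
The number $\theta_k$ is a Pisot number in $(2k,2k+1)$ with the minimal
polynomial $Q_k$, and its conjugate of least modulus is $-1/\nu_k$. As
$k\to\infty$,
\[
\frac1{\nu_k}=\frac1{\theta_k}+\frac{1+o(1)}{2\theta_k^3},\qquad
\nu_k-\frac1{\nu_k}=2k+\frac12-O(1/k).
\]
\end{prop}

\begin{proof}
We have the identity
\[
\frac{Q_k(x)}{x^2}=\Bigl(x-\frac1x-2k-\frac12\Bigr)
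\Bigl(x+\frac1x-\frac12\Bigr)-\frac14.
\]
The product on the right is negative for $0<x\le1$ and exceeds
$\frac14$ for $x\le-1$. For $x>1$ it equals $\frac14$ if and only if
$F(x)=2k+\frac12$. For $-1<x<0$ it equals $\frac14$ if and only if
$G(-1/x)=2k+\frac12$. Thus the real roots of $Q_k$ are $\theta$ and
$-1/\nu$, and they are simple because $F'$ and $G'$ do not vanish.

By (\ref{eq:FG}),
\begin{equation}\label{eq:diff}
(\theta-\nu)\Bigl(1+\frac1{\theta\nu}\Bigr)=\theta_--\nu_-
=\frac1{4\theta_+-2}+\frac1{4\nu_++2}>0.
\end{equation}
The product of all four roots is $-1$, so the two non-real roots have
modulus $\sqrt{\nu/\theta}<1$. Now $Q_k$ is irreducible, since a monic
integer factor not vanishing at $\theta$ would have a nonzero constant
term of modulus less than~1. Therefore, $\theta$ is a Pisot number.

Next, $\theta>F(\theta)>2k$, and
$F(2k+1)>2k+1-\frac13-\frac1{10}>2k+\frac12$, so $\theta<2k+1$. Also,
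\begin{equation}\label{eq:nu}
\nu_-=2k+\frac12-\frac1{4\nu_++2}>2k+\frac25.
\end{equation}
Hence $\nu^2>4k^2>\theta$, and by (\ref{eq:norm}) the non-real roots
have modulus greater than $1/\nu$.

Finally, $\theta$ and $\nu$ are both $2k+O(1)$. Thus (\ref{eq:diff})
gives $\theta-\nu=(1+o(1))/(2\theta)$, which implies the first
asymptotic formula. The second follows from (\ref{eq:nu}).
\end{proof}

In particular, $c_2=1/\nu_1$. We can now complete the proof of
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:two}
Let $q\in(2,3)$ be a Pisot number with $P\ne E_2$. Then $|q'|>c_2$.
\end{thm}

\begin{proof}
Assume, on the contrary, that $N\ge\nu_1$. By (\ref{eq:nu}),
\begin{equation}\label{eq:125}
N_->\frac{12}5,
\end{equation}
and in particular, $N>\frac52$. The root of $x^2-3x+1$ has
$N_-=\sqrt5<\frac{12}5$, so $q$ is not this number. By
Lemma~\ref{lem:reduction}, $q$ is a non-reciprocal unit, $q'=-1/N$,
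and $u_1=5$.

According to Lemma~\ref{lem:measure}, $\int d\si=(2u_2-25)/25$, where
the numerator is odd and positive. Since $N\le q<3$, we have
$N_++t<16/3$ on $[-2,2]$. If the numerator were at least 3, then
(\ref{eq:neg}) would give
\[
\frac1{N_-}>\frac25+\frac3{25}\cdot\frac3{16}=\frac{169}{400}>\frac5{12},
\]
contrary to (\ref{eq:125}). Hence $u_2=13$ and $\int d\si=1/25$.

Let $\tau$ be the mean of the probability measure $25\si$. By
(\ref{eq:moments}),
\[
\tau=\frac25\,(5u_3-194).
\]
As $\tau\le2$, the integer $5u_3-194$ is at most 5. It is congruent to
1 modulo 5, so it is at most 1. Therefore, $\tau\le\frac25$.

The function $t\mapsto1/(N_++t)$ is convex and decreasing on $[-2,2]$.
By (\ref{eq:neg}) and Jensen's inequality,
\[
\frac1{N_-}\ge\frac25+\frac1{25(N_++\tau)}
\ge\frac25+\frac1{25N_++10}=\frac{2N_++1}{5N_++2}.
\]
Taking reciprocals, we obtain
\[
N_-\le\frac52-\frac1{4N_++2},
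\]
i.e., $G(N)\le\frac52=G(\nu_1)$. Since $G$ is increasing, $N=\nu_1$.
Thus $q'=-1/\nu_1$ is a root of the irreducible polynomial $E_2$, and
$P=E_2$, a contradiction.
\end{proof}

\begin{rmk}
The proof shows why $m=2$ is exceptional. A reciprocal unit in
$(m,m+1)$ has $N_-=\sqrt{(m+1)^2-4}$, whereas all other Pisot numbers
in this interval have $N_-<m+\frac12$. The first quantity exceeds the
second for $m\ge4$. For $m=3$ the mass of $\si$ is enough to make up
the difference. For $m=2$ it is not, and the extremal case is the
measure of least admissible mass concentrated at its largest
admissible mean, namely $\si=\frac1{25}\delta_{2/5}$.
\end{rmk}

\begin{rmk}
For $m\ge3$ one may ask for the least value of $|q'|$ once the root of
$E_m$ is excluded. For even $m$, Propositions~\ref{prop:gap}
and~\ref{prop:quartic} determine the corresponding $1/|q'|$ up to
$O(1/m)$. We do not know its exact value.
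\end{rmk}

\begin{thebibliography}{99}

\bibitem{Boyd} D.~W.~Boyd, {\em Small Salem numbers}, Duke Math. J.
{\bf 44} (1977), 315--328.

\bibitem{BV} E.~Breuillard and P.~P.~Varj\'u, {\em Entropy of Bernoulli
convolutions and uniform exponential growth of linear groups},
J. Anal. Math. {\bf 140} (2020), 443--481.

\bibitem{DP} J.~Dufresnoy and Ch.~Pisot, {\em \'Etude de certaines
fonctions m\'eromorphes born\'ees sur le cercle unit\'e. Application \`a
un ensemble ferm\'e d'entiers alg\'ebriques}, Ann. Sci. \'Ecole Norm.
Sup. {\bf 72} (1955), 69--92.

\bibitem{FF} D.-J.~Feng and Z.~Feng, {\em Estimates on the dimension of
self-similar measures with overlaps}, J. London Math. Soc. {\bf 105}
(2022).

\bibitem{HKPS} K.~G.~Hare, T.~Kempton, T.~Persson and N.~Sidorov,
{\em Computing Garsia entropy for Bernoulli convolutions with algebraic
parameters}, Nonlinearity {\bf 34} (2021).

\bibitem{HS} K.~G.~Hare and N.~Sidorov, {\em Conjugates of Pisot
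numbers}, Int. J. Number Theory {\bf 17} (2021); arXiv:2010.01511.

\bibitem{Ho} M.~Hochman, {\em On self-similar sets with overlaps and
inverse theorems for entropy}, Ann. of Math. {\bf 180} (2014), 773--822.

\bibitem{MS} J.~McKee and C.~Smyth, {\em Salem numbers and Pisot numbers
via interlacing}, Canad. J. Math. {\bf 64} (2012), 345--367.

\bibitem{Sal} R.~Salem, {\em A remarkable class of algebraic integers.
Proof of a conjecture of Vijayaraghavan}, Duke Math. J. {\bf 11} (1944),
103--108.

\end{thebibliography}

\end{document}
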